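\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\title{Growth, entropy and displacement under non-negative\\
Ollivier--Ricci curvature, from one exponential sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou proved pointwise bounds on volume growth, heat entropy and random-walk
displacement for bounded-degree graphs of non-negative Ollivier--Ricci
curvature. We give a short, self-contained proof of all three, with
$O(\log t)$ in place of $\exp[C\sqrt{\log t\log\log t}]$. A maximum principle
bounds the sum $\sum_v e^{-\lambda\dist(x,v)}$, and each of the three estimates
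follows from this bound in a few lines.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph, finite or infinite, with at least two
vertices and with degrees at most $d$. Let
\[
 Pf(x)=\frac1{\deg x}\sum_{y\sim x}f(y),\qquad
 \widehat P=\tfrac12(I+P),\qquad P_t=e^{t(P-I)} .
\]
The graph has \emph{non-negative Ollivier--Ricci curvature} \cite{Oll} if, for
all $x\sim y$, the measures $\widehat P(x,\cdot)$ and $\widehat P(y,\cdot)$ have
a coupling with expected distance at most $1$. Write $X_t$ for the
continuous-time walk with kernel $P_t$, and put
\[
 \Vol(A)=\sum_{v\in A}\deg v,\qquad
 \mathcal H_t(x)=-\sum_{v\in V}P_t(x,v)\log\frac{P_t(x,v)}{\deg v}.
\]

\begin{theorem}\label{main}
If $G$ has non-negative Ollivier--Ricci curvature, then for all $x\in V$,
$r\ge1$ and $t\ge8$,
\begin{align*}
 \Vol(B(x,r))&\le e\,d\,(2r)^{2d},\\
 \E_x\dist(x,X_t)^2&\le(2d+3)^2\,t\log t,\\
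 \mathcal H_t(x)&\le(4d+3)\log t .
\end{align*}
\end{theorem}

This contains Zhou's main theorem \cite[Theorem 2.1]{Zhou}, which states that
for all $x\in V$ and $s\ge e^e$ the three quantities
\[
 \log\Vol(B(x,s)),\qquad s^{-1}\,\E_x\dist(x,X_s)^2,\qquad \mathcal H_s(x)
\]
are at most $\exp[C_d\sqrt{\log s\log\log s}]$. Indeed, Theorem~\ref{main}
bounds each by $(2d+3)^2\log s$. Since
$1\le\log\log s\le\sqrt{\log s\log\log s}$, we may take $C_d=1+2\log(2d+3)$.

\paragraph{Previous results.}
Salez \cite{Sal} showed that these graphs cannot be expanders. Brena, Hutchcroft
and M\"unch \cite{BHM} proved averaged growth and displacement bounds, and
polynomial growth for transitive graphs. Zhou's proof of the pointwise bounds
first obtains a log-Harnack inequality from a controlled coupling and Girsanov's
formula. It then iterates a loop through displacement, entropy and volume.

Polynomial growth is now known in general. Brena, Hutchcroft and M\"unch
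announced a proof in September 2026, as reported in \cite{BCH,DLZ}. Bai, Cheng
and Hua \cite{BCH} obtained the exponent $\lfloor3d/2\rfloor-2$ using
lexicographic geodesic trees. Ding, Liu and Zhou \cite{DLZ} gave a short proof
with exponent $2d-2$, and refined it to $d-2$ for $d\ge3$.

The simplest previous route to Zhou's theorem that we know of therefore has two
parts. The first is the count in \cite{DLZ}. It bounds subsets of a sphere by an
induction on two parameters, with a separate argument about branching geodesics
for the base case, and then sums binomial coefficients over spheres. The second
converts growth into displacement through an off-diagonal heat kernel theorem.
This is either the Davies--Gaffney--Grigor'yan bound summed over annuli
\cite[Section 3]{Zhou}, or the Carne--Varopoulos bound followed by
Poissonization, as in \cite[Lemma 3.3]{BCH2}.

\paragraph{What is new.}
Our contribution is the proof. Estimates of the form in Theorem~\ref{main} can
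also be obtained by the route just described, which gives a better growth
exponent. We simplify both parts by working with an exponential sum throughout.
\begin{enumerate}
\item We take from \cite{DLZ} the idea of splitting a set according to whether
one step brings us closer, while tracking the Laplacian of a distance function.
(A related potential appears in \cite{BCH}.) We recentre that function so that
the splitting applies to every finite set, with no reference to spheres. For the
exponential sum, the splitting then gives a strict contraction, and taking one
supremum finishes the proof. The induction, the branching argument, the binomial
identities and the sum over spheres all disappear.
\item The same sum is the quantity that Cauchy--Schwarz pairs with the weighted
energy of Gaffney and Davies \cite{Gaf,Dav}, and that Jensen's inequality pairs
with entropy. So we need no pointwise heat kernel theorem, no annuli and no
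passage through discrete time.
\end{enumerate}
The next two sections contain the entire proof. Citations there are for credit
only.

\section{The exponential sum}

We use curvature only through the following standard consequence
(see \cite{MW}):
\begin{equation}\label{curv}
 \text{if $f$ is $1$-Lipschitz, $x\sim y$ and $f(y)-f(x)=1$, then }
 Pf(y)-1\le Pf(x).
\end{equation}
Indeed, the coupling gives
$1\ge\widehat Pf(y)-\widehat Pf(x)=\frac12\bigl(1+Pf(y)-Pf(x)\bigr)$.

\begin{lemma}\label{sum}
If $G$ has non-negative Ollivier--Ricci curvature, then for all $x\in V$ and
$0<\lambda\le1$,
\[
 \sum_{v\in V}e^{-\lambda\dist(x,v)}\le(2/\lambda)^{2d}.
\]
\end{lemma}

\begin{proof}
For a vertex $x$ and a finite non-empty set $A\subseteq V$, the function
\[
 f_{x,A}(u)=\max_{a\in A}\,\bigl[\dist(x,a)-\dist(u,a)\bigr]
\]
is $1$-Lipschitz, vanishes at $x$, and is non-decreasing in $A$. Define
\[
 k(x,A)=d\cdot\bigl(1+Pf_{x,A}(x)\bigr)\in[0,2d],\qquad
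 \Phi(x,A)=(\lambda/2)^{k(x,A)}\sum_{a\in A}e^{-\lambda\dist(x,a)},
\]
and set $\Phi(x,\emptyset)=0$. It suffices to prove $\Phi\le1$, since we may
then use $k\le2d$ and let $A$ increase to $V$.

If $A\subseteq\{x\}$, then clearly $\Phi(x,A)\le1$. Otherwise, choose a
neighbour $y$ of $x$ that is closer than $x$ to some point of $A$, and split $A$
into
\[
 A'=\{a\in A:\dist(y,a)=\dist(x,a)-1\}\ne\emptyset,\qquad A''=A\setminus A'.
\]
We have $f_{x,A'}(y)=1$ and $f_{y,A'}=f_{x,A'}-1$. So \eqref{curv}, applied to
$f_{x,A'}$, gives
\[
 k(y,A')\le k(x,A')\le k(x,A).
\]
If $A''\neq\emptyset$, then $f_{x,A''}\le f_{x,A}$ everywhere, and
$f_{x,A''}(y)\le0$ while $f_{x,A}(y)=1$. Since $P(x,y)\ge1/d$,
\[
 k(x,A'')\le k(x,A)-1 .
\]
Splitting the sum in $\Phi(x,A)$ over $A'$ and $A''$ therefore yields
\begin{equation}\label{contr}
 \Phi(x,A)\le e^{-\lambda}\,\Phi(y,A')+\frac\lambda2\,\Phi(x,A'').
\end{equation}
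Fix a finite set $F$, and let
$M=\sup\{\Phi(x,A):x\in V,\ A\subseteq F\}$. Then $M\le|F|<\infty$, and
\eqref{contr} shows that $M\le\max\{1,(e^{-\lambda}+\lambda/2)M\}$. As
$e^{-\lambda}+\lambda/2<1$ for $0<\lambda\le1$, this forces $M\le1$.
\end{proof}

One can think of $k(x,A)$ as measuring the dimension of $A$ seen from $x$. In
$\mathbb Z^n$, with $d=2n$, a $j$-dimensional box with a corner at $x$ has
$k=2j$.

\section{Proof of Theorem \ref{main}}

Fix $x$ and write $\rho=\dist(x,\cdot)$.

\paragraph{Volume.}
Apply Lemma~\ref{sum} with $\lambda=1/r$. Each vertex of $B(x,r)$ contributes at
least $1/e$ to the sum and has degree at most $d$. Hence
$\Vol(B(x,r))\le e\,d\,(2r)^{2d}$.

\paragraph{Displacement.}
Fix $t\ge8$ and put $\lambda=\sqrt{(\log t)/t}\in[t^{-1/2},1]$. By
Lemma~\ref{sum},
\begin{equation}\label{Z}
 Z:=\sum_{v}\deg(v)\,e^{-\lambda\rho(v)}\le d\,(4t)^d\le(8t)^d\le t^{2d}.
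\end{equation}
We work in the real $\ell^2$ space with inner product
$\langle f,g\rangle=\sum_v\deg(v)f(v)g(v)$, on which $P$ is a contraction. The
operator $T=e^{\lambda\rho}Pe^{-\lambda\rho}$ is bounded, because
$|Tg|\le e^\lambda P|g|$. Grouping the two orientations of each edge and using
$2ab\le a^2+b^2$, we get
\[
 \langle Tg,g\rangle
 =\sum_{\{u,v\}\in E}2\cosh\bigl(\lambda\rho(u)-\lambda\rho(v)\bigr)\,g(u)g(v)
 \le\cosh(\lambda)\,\|g\|^2\le(1+\lambda^2)\|g\|^2 .
\]
Let $h_s(v)=P_s(x,v)/\deg v$ and $g_s=e^{\lambda\rho}h_s$. Reversibility gives
$h_s=P_sh_0$, so $g_s=e^{s(T-I)}g_0$. Thus
\[
 \frac{\mathrm d}{\mathrm ds}\|g_s\|^2=2\langle(T-I)g_s,g_s\rangle
 \le2\lambda^2\|g_s\|^2 .
\]
Since $\|g_0\|^2=1/\deg x\le1$, it follows that $\|g_t\|\le e^{\lambda^2t}=t$.

Now put $Y=\lambda\rho(X_t)/2$ and $b=(d+1)\log t$. By Cauchy--Schwarz and
\eqref{Z},
\[
 \E_xe^{Y}=\langle g_t,e^{-\lambda\rho/2}\rangle\le t\sqrt Z\le e^{b}.
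\]
Every real $z$ satisfies $z\le e^{z/2}$, so $0\le Y\le b+e^{(Y-b)/2}$. Taking
$L^2$ norms gives $(\E_xY^2)^{1/2}\le b+1$. As $\log t\ge2$, we conclude that
\begin{equation}\label{disp}
 \lambda\,\bigl(\E_x\rho(X_t)^2\bigr)^{1/2}\le2b+2\le(2d+3)\log t .
\end{equation}
Squaring and dividing by $\lambda^2$ gives
$\E_x\rho(X_t)^2\le(2d+3)^2\,t\log t$.

\paragraph{Entropy.}
The random variable $e^{-\lambda\rho(X_t)}/h_t(X_t)$ has mean $Z$. By Jensen's
inequality, \eqref{Z} and \eqref{disp},
\[
 \mathcal H_t(x)
 =\E_x\log\frac{e^{-\lambda\rho(X_t)}}{h_t(X_t)}+\lambda\,\E_x\rho(X_t)
 \le\log Z+(2d+3)\log t\le(4d+3)\log t .
\]
This completes the proof. \qed

\begin{remark}
The discrete-time bound \cite[Corollary 2.2]{Zhou} follows by the argument given
there. Let $(\widehat X_n)$ be the walk with kernel $\widehat P$, and let $N$ be
an independent Poisson variable of mean $n\ge16$. Then $\widehat X_N$ has the
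law of $X_{n/2}$, and $\dist(\widehat X_n,\widehat X_N)\le|N-n|$. Hence
\[
 \E_x\dist(x,\widehat X_n)^2\le2\,\E_x\dist(x,X_{n/2})^2+2n
 \le(2d+3)^2\,n\log n+2n .
\]
It is conjectured in \cite{BHM} that the logarithm can be removed. We do not
prove this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCH} S.~Bai, H.~Cheng and B.~Hua,
\emph{Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have
polynomial volume growth}, arXiv:2612.08697 (2026).

\bibitem{BCH2} S.~Bai, H.~Cheng and B.~Hua,
\emph{Harmonic functions on graphs with nonnegative Ollivier--Ricci curvature},
arXiv:2612.13096 (2026).

\bibitem{BHM} C.~Brena, T.~Hutchcroft and F.~M\"unch,
\emph{Transitive graphs of non-negative Ollivier--Ricci curvature have
polynomial growth}, arXiv:2512.03968v2 (2026). First version by T.~Hutchcroft
and F.~M\"unch (2025).

\bibitem{Dav} E.~B.~Davies,
\emph{Large deviations for heat kernels on graphs},
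J. London Math. Soc. (2) \textbf{47} (1993), 65--72.

\bibitem{DLZ} Y.~Ding, S.~Liu and C.~Zhou,
\emph{A short proof of polynomial growth under nonnegative Ollivier--Ricci
curvature}, arXiv:2612.15157 (2026).

\bibitem{Gaf} M.~P.~Gaffney,
\emph{The conservation property of the heat equation on Riemannian manifolds},
Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem{MW} F.~M\"unch and R.~K.~Wojciechowski,
\emph{Ollivier Ricci curvature for general graph Laplacians: heat equation,
Laplacian comparison, non-explosion and diameter bounds},
Adv. Math. \textbf{356} (2019), 106759.

\bibitem{Oll} Y.~Ollivier,
\emph{Ricci curvature of Markov chains on metric spaces},
J. Funct. Anal. \textbf{256} (2009), 810--864.

\bibitem{Sal} J.~Salez,
\emph{Sparse expanders have negative curvature},
Geom. Funct. Anal. \textbf{32} (2022), 1486--1513.

\bibitem{Zhou} C.~Zhou,
\emph{Pointwise subexponential growth and near-diffusive displacement on
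bounded-degree graphs with non-negative Ollivier--Ricci curvature},
arXiv:2607.27162 (2026).

\end{thebibliography}

\end{document}
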